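\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\Tr}{\mathrm{Tr}}
\allowdisplaybreaks

\title{The Capacity of Two-Round Perfectly Secure Message Transmission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In perfectly secure message transmission, Alice sends a secret to Bob over $K$ parallel channels, of which an adversary reads and rewrites any $T$. Bob must always recover the secret and the adversary must learn nothing about it. For $2T<K\le 3T$ this requires two rounds: Bob speaks first and Alice replies. We determine the optimal communication rate region of two-round protocols for all $K$ and $T$. The minimum number of transmitted bits per secret bit is $2K/(K-2T)$ when $2T<K\le 3T$, and $K(K-T)/(K-2T)^2$ when $K\ge 3T$. For $K=2T+1$, this proves for all protocols the lower bound $2K$ that Resch and Yuan obtained under a structural assumption. Our scheme exceeds the optimal rate by only $O(K^2+K\log L)$ bits in total for an $L$-bit secret. In particular, with $K=2T+1$, one bit can be sent with $O(K^2)$ bits of communication, improving on the $O(K^2\log K)$ bound of Spini and Z\'emor.
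\end{abstract}

\section{Introduction}

Information theoretically secure multiparty protocols \cite{BGW,CCD} assume that every two parties share a private and authentic link. In a real network two parties are usually connected only through paths of intermediate nodes, some of which may be corrupted, and the link has to be built from those paths. Dolev, Dwork, Waarts and Yung \cite{DDWY} formulated this task as perfectly secure message transmission (PSMT). This work asks exactly how much communication PSMT needs when only two rounds are allowed.

\subsection*{Secure Message Transmission over Two Rounds}

Alice and Bob are joined by $K$ two-way channels and share no key. Alice holds an $L$-bit secret. A computationally unbounded adversary, Eve, controls $T$ of the channels, and neither party knows which ones. Eve sees what is sent on her channels and may replace it with anything. A protocol must meet two constraints.
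\begin{itemize}
\item Correctness: Bob outputs the secret with probability one, whatever Eve does.
\item Security: what Eve sees is independent of the secret.
\end{itemize}
A single round from Alice to Bob suffices if and only if $K>3T$. With interaction the threshold drops to $K>2T$, and two rounds are then enough \cite{DDWY,SA}.

The cost of two-round PSMT is measured by its \emph{rate}, the number of transmitted bits per secret bit. Srinathan, Narayanan and Pandu Rangan \cite{SNP} proved that the rate is at least $K/(K-2T)$. Most later work treats the extreme case $K=2T+1$, where this bound equals $K$. Agarwal, Cramer and de Haan \cite{ACH} achieved rate $O(K)$, and Kurosawa and Suzuki \cite{KS} did so in polynomial time. Spini and Z\'emor \cite{SZ} reduced the cost to $5KL+O(K^2\log K)$ bits. Resch and Yuan \cite{RY} reached $(2+o(1))KL$ bits as $L\to\infty$. They also proved a lower bound of $2KL$ bits, but only under an assumption on the structure of the protocol. For unrestricted protocols, the optimal rate was thus known only to lie between $K$ and $2K$.

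For larger $K$, Fitzi, Franklin, Garay and Harsha Vardhan \cite{FFGV} obtained constant rate when $K\ge(2+\epsilon)T$, and showed that the optimal one-round rate is $K/(K-3T)$. To our knowledge, the optimal two-round rate had not been determined for any $K>2T\ge2$.

\subsection*{Summary of Results}

We determine the optimal rates of the two rounds jointly. In particular,
\begin{itemize}
\item when $2T<K\le3T$, the optimal total rate is $2K/(K-2T)$;
\item when $K\ge 3T$, the optimal total rate is $K(K-T)/(K-2T)^2$;
\item for every secret length $L$, the minimum communication is within $O(K^2+K\log L)$ bits of $L$ times the optimal rate.
\end{itemize}

Our approach has parallels with the work of Zhao and Sun \cite{ZS} on secure aggregation with user dropouts. Their two-round scheme combines one-time pads with ramp secret sharing \cite{BM,Yam}, and its second round is tailored to the failures seen in the first. Their converse plays correctness under one failure pattern against security under another. This isolates a small set of messages that determines the output, and after the part known to the $T$ colluders is removed, the remainder must carry the whole output. We make a similar comparison of corruption patterns. It shows that $K-T$ first-round messages and only $K-2T$ second-round messages determine the secret, even in a run that nobody disturbs (Lemma \ref{lem:det}). The same count tells us how much of the secret needs a pad, and hence which scheme to build.

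Several tools come from the PSMT literature. Confusing Bob between two corrupted sets goes back to \cite{DDWY}. The fact that the cosets of the received words reveal the linear structure of Eve's errors is from \cite{KS}. Sending at a higher rate once Bob has exposed some channels, and exposing them with one combined word, are used in \cite{SZ}. The point of our rate region for $K=2T+1$ is achieved in \cite{RY}.

Three things are new relative to these works. First, the converse makes no assumption on the protocol. Second, the scheme is optimal for every $K$ and $T$. For $K>3T$ it pads only part of the secret, and it beats both one-round transmission and full padding. Third, Alice locates Eve's errors for Bob by testing her message against all explanations of what she received, which removes the factor $\log K$ from the cost of short secrets. This last step takes time exponential in $K$. A polynomial-time variant achieves the same rate region with a larger additive term (Remark \ref{rem:poly}).

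\section{Problem Statement}\label{sec:model}

Let $T\ge1$ and $[K]=\{1,\dots,K\}$. Logarithms and entropies are to base 2, and $x^+=\max\{x,0\}$. Alice holds a secret $W$, uniform on $\{0,1\}^L$, and private randomness $Z_A$. Bob holds private randomness $Z_B$. Eve chooses a set $\cT\subset[K]$ of $T$ channels and holds randomness $Z_E$. The variables $W,Z_A,Z_B,Z_E$ are discrete and independent.

In the first round, Bob sends a string $X_k$ on channel $k$, where $X=(X_k)_{k\in[K]}$ is a function of $Z_B$. Alice receives $\tilde X$. Here $\tilde X_k=X_k$ for $k\notin\cT$, while $\tilde X_{\cT}$ is a function of $(Z_E,X_{\cT})$ of Eve's choice.

In the second round, Alice sends a string $Y_k$ on channel $k$, where $Y=(Y_k)_{k\in[K]}$ is a function of $(W,Z_A,\tilde X)$. Bob receives $\tilde Y$. Here $\tilde Y_k=Y_k$ for $k\notin \cT$, while $\tilde Y_{\cT}$ is a function of $(Z_E,X_{\cT},Y_{\cT})$ of Eve's choice.\footnote{Letting both parties speak in both rounds gains nothing. Alice can postpone her first-round messages to the second round, and Bob's second-round messages cannot affect his output.} Bob outputs $\hat W(Z_B,\tilde Y)$. For every $\cT$ and every strategy of Eve, we require
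\begin{align}
&\text{[Correctness]}\qquad \Pr\big(\hat W(Z_B,\tilde Y)=W\big)=1,\label{corr}\\
&\text{[Security]}\qquad\quad\ \ I\big(W;\,Z_E,X_{\cT},Y_{\cT}\big)=0.\label{sec}
\end{align}
Since $W$ has full support, both conditions then hold for every distribution of the secret.

The strings $X_k$ and $Y_k$ have fixed lengths, which may depend on $k$. A malformed string is read as all zeros. Let $L_X$ and $L_Y$ be the total numbers of bits sent in the first and the second round. The rates are
\begin{equation}
R_1=L_X/L,\qquad R_2=L_Y/L .
\end{equation}
The optimal rate region $\mathcal R^*$ is the closure of the set of pairs $(R_1,R_2)$ attained by protocols satisfying (\ref{corr}) and (\ref{sec}), over all $L$. Let $C^*(L)$ be the minimum of $L_X+L_Y$ for a given $L$. No protocol exists when $K\le 2T$ \cite{DDWY}, so we assume $K>2T$.

\section{Main Result: Optimal Rate Region of Two-Round PSMT}

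\begin{theorem}\label{thm:main}
For two-round PSMT over $K$ channels of which $T$ are corrupted, where $K>2T\ge2$,
\begin{equation}
\mathcal R^*=\left\{(R_1,R_2):\ R_1\ge0,\quad R_2\ge\frac{K}{K-2T},\quad (K-2T)R_1+(K-3T)^+R_2\ge K\right\}.\label{region}
\end{equation}
The minimum of $R_1+R_2$ over this region is
\begin{equation}
R^*_\Sigma=\begin{cases}\dfrac{2K}{K-2T}&\text{when } 2T<K\le3T,\\[3mm]
\dfrac{K(K-T)}{(K-2T)^2}&\text{when } K\ge 3T.\end{cases}\label{sum}
\end{equation}
Moreover, for every $L\ge1$,
\begin{equation}
R^*_\Sigma L\ \le\ C^*(L)\ \le\ R^*_\Sigma L+21K\big(10K+\lceil\log L\rceil\big).\label{finite}
\end{equation}
\end{theorem}

Achievability is proved in Section \ref{sec:ach} and the converse in Section \ref{sec:con}. We note some consequences.
\begin{itemize}
\item When $K=2T+1$, every protocol sends at least $KL$ bits in each round. The protocol of \cite{RY} therefore has the optimal rate among all protocols.
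\item When $K=2T+1$, the cost is $(2+o(1))KL$ as soon as $L/K\to\infty$. Any secret of at most $K$ bits can be sent with $O(K^2)$ bits.
\item When $K\le3T$, the region is a quadrant, so communication cannot be traded between the rounds. When $K>3T$, it has two corner points,
\[
\left(\frac{KT}{(K-2T)^2},\ \frac{K}{K-2T}\right)\qquad\text{and}\qquad\left(0,\ \frac{K}{K-3T}\right).
\]
The second is one-round transmission. The first always has the smaller sum, so a message from Bob helps however large $K$ is.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}: Achievability}\label{sec:ach}

We begin with two examples. In both we ignore a short header, which lets Bob find the channels altered in the first round. On channel $k$, a polynomial is sent as its value at a point $\alpha_k$, and the points $\alpha_1,\dots,\alpha_K$ are distinct.

\subsection{Example 1: $K=3$, $T=1$}

For each secret symbol $W_j$, Bob sends a uniformly random line. One value of the line says nothing about its slope $S_j$. If the three points that Alice receives are collinear for every $j$, then nothing was altered, and she repeats $W_j+S_j$ on all channels.

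Otherwise Alice cannot tell which channel was altered. She blames channel 1 and takes the line through the other two points. Let $S_j^\circ$ be its slope, and let $E_j^\circ$ be the amount by which the first point misses it. She sends the polynomial
\[
(W_j+S^\circ_j)+E^\circ_j z .
\]
From the header, Bob learns which channel was really altered. The two other channels are honest and give him both coefficients. Using $E_j^\circ$ and what he sent on those two channels, he rebuilds Alice's line and removes $S_j^\circ$.

By interfering, Eve forces Alice to send one more coefficient, but she also exposes a channel, which makes room for that coefficient. The rates are $(R_1,R_2)=(3,3)$ in either case.

\subsection{Example 2: $K=4$, $T=1$}

Bob sends a uniformly random quadratic. Its two leading coefficients $S_1,S_2$ are hidden from Eve. If nothing was altered, Alice sends four secret symbols as two lines,
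\[
(W_1+S_1)+W_2z,\qquad (W_3+S_2)+W_4z .
\]
Bob can correct one error in each. Eve sees one value of each line, and the padded constant term makes that value uniform, so $W_2$ and $W_4$ need no pad. Alterations are handled by one more coefficient, as in Example 1. The rates are $(1,2)$, for a total of 3. One-round transmission and full padding both have total rate 4.

\subsection{General Proof for Arbitrary $K,T$}

Set
\begin{equation}
D=K-2T,\quad \tau=\min\{T,D\},\quad \kappa=10K+\lceil\log L\rceil,\quad M=\Big\lceil\frac{L}{D\kappa}\Big\rceil,\quad M'=\Big\lceil\frac{M\tau}{D}\Big\rceil .
\end{equation}
Note that $M'\le M\le L$. Let $\F$ be the field with $2^\kappa$ elements. After appending zeros, write the secret as symbols $W_{i,l}\in\F$ with $i\in[M]$ and $0\le l<D$.

Let $\RS_s\subset\F^K$ be the Reed--Solomon code of the polynomials of degree less than $s$, evaluated at distinct points $\alpha_1,\dots,\alpha_K$. Its minimum distance is $K-s+1$. The first lemma is the generalized broadcast used in \cite{SZ}.

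\begin{lemma}\label{lem:gb}
Let $0\le s\le T$. If Bob knows a set $\cD\subset\cT$ with $|\cD|\ge s$, then he can decode any codeword of $\RS_{D+s}$ that Alice sends with one symbol per channel.
\end{lemma}
\begin{proof}
Bob discards the channels in $\cD$. At most $T-|\cD|$ errors remain. The punctured code has distance $K-|\cD|-(D+s)+1\ge 2(T-|\cD|)+1$.
\end{proof}

\emph{First Round:} Let $\cC=\RS_{K-T}$, which has distance $T+1$. For $c\in\cC$, let $\key(c)\in\F^D$ be the coefficients of $z^T,\dots,z^{K-T-1}$ in its polynomial. By interpolation, for every set $\cT$ of $T$ channels,
\begin{equation}
c\mapsto\big(c_{\cT},\key(c)\big)\ \text{ is a linear bijection from $\cC$ to $\F^T\times\F^D$.}\label{bij}
\end{equation}
Bob draws independent uniform codewords $X^{0},\dots,X^{M'}\in\cC$. He arranges them as the rows of a matrix $X$ and sends column $k$ on channel $k$. Throughout, superscripts index rows and subscripts index channels. Alice receives $\tilde X=X+E$.

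The \emph{support} of a matrix is the set of indices of its nonzero columns. An \emph{explanation} of $\tilde X$ is a matrix $E'$, with support of size at most $T$, such that every row of $\tilde X-E'$ is in $\cC$. The true error $E$ is an explanation. We use two facts.
\begin{itemize}
\item[(F1)] The supports of two different explanations together cover at least $T+1$ channels, because their difference has a nonzero row in $\cC$. So each set of $T$ channels contains the support of at most one explanation, and there are at most $2^K$ explanations.
\item[(F2)] The set of explanations depends only on $E$, because the rows of $X$ are in $\cC$.
\end{itemize}

Alice does not know which explanation is true, so her header has to work for all of them. Fix $b_1,\dots,b_{16}\in\F$ that are linearly independent over $\F_2$, and let $\Tr:\F\to\F_2$ be the trace. For $\theta,\eta\in\F$, define the additive 16-bit hashes
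\begin{equation}
h_k(x)=\big(\Tr(\eta\,\theta^k b_i\,x)\big)_{i\in[16]},\qquad k\in[K].
\end{equation}
These are a variant of the powering construction of \cite{AGHP}.

\begin{lemma}\label{lem:hash}
Let $\tilde X$ have rows $0,\dots,m$, where $m\le L$. There are $\gamma,\theta,\eta\in\F$, determined by the set of explanations of $\tilde X$, with the following property. Let $E'$ be any explanation, let $\cE'$ be its support, and let $e'=\sum_{j=0}^m\gamma^j (E')^{j}\in\F^K$. Then
\begin{itemize}
\item[(a)] $e'_k\neq0$ if and only if $k\in\cE'$;
\item[(b)] if $K<3T$ and $|\cE'|\ge(T+1)/2$, then $h_k(e'_k)\ne0$ for at least $|\cE'|/2$ indices $k$.
\end{itemize}
\end{lemma}

The proof is given in Section \ref{sec:hash}.

\emph{Second Round:} By a fixed rule, Alice picks an explanation $E^\circ$ whose support $\cS$ is as small as possible, and she sets $X^\circ=\tilde X-E^\circ$. Rows $1,\dots,M'$ of $X^\circ$ have $M'D\ge M\tau$ key symbols in total. She names the first $M\tau$ of them $S_{i,l}$, with $i\in[M]$ and $0\le l<\tau$.

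She takes $\gamma,\theta,\eta$ from Lemma \ref{lem:hash} and forms the test word $v=\sum_{j=0}^{M'}\gamma^j\tilde X^j$. Let
\[
\delta=\lceil (T+1)/4\rceil\ \text{ if }K<3T,\qquad \delta=0\ \text{ if }K\ge3T .
\]
In both cases $\delta\le T$ and $D+\delta\ge K/12$. Her message has three parts.
\begin{enumerate}
\item \emph{Header.} She repeats $\cS,\gamma,\theta,\eta$ and $(h_k(v_k))_{k\in[K]}$ on every channel. This takes $17K+3\kappa\le5\kappa$ bits per channel.
\item \emph{Test word.} She encodes the $K$ symbols of $v$ in 12 codewords of $\RS_{D+\delta}$.
\item \emph{Payload.} For each $i\in[M]$, she sends the codeword of $\RS_{D+|\cS|}$ with polynomial
\begin{equation}
P_i(z)=\sum_{l=0}^{\tau-1}(W_{i,l}+S_{i,l})z^l+\sum_{l=\tau}^{D-1}W_{i,l}z^l+z^D\sum_{l=0}^{|\cS|-1}V_{i,l}z^l .\label{payload}
\end{equation}
For $i\le M'$, the symbols $V_{i,l}$ are the entries of row $i$ of $E^\circ$ in the columns $\cS$. For $i>M'$ they are zero.
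\end{enumerate}

\emph{Proof of Correctness:} Let $\cE\subset\cT$ be the support of the true error $E$. Bob reads the header by majority vote and computes $u=\sum_j\gamma^jX^j$. By Lemma \ref{lem:hash}(a), $v-u$ is nonzero exactly on $\cE$. He then computes
\[
\cD=\{k:\ h_k(v_k)\ne h_k(u_k)\}\subset\cE .
\]

We first show that Bob finds $\cE$.
\begin{itemize}
\item If $|\cD|\ge\delta$, he decodes $v$ by Lemma \ref{lem:gb} and reads $\cE$ from $v-u$.
\item If $|\cD|<\delta$, then $K<3T$ and $|\cD|<(T+1)/4$. Lemma \ref{lem:hash}(b) gives $|\cE|<(T+1)/2$. Since $|\cS|\le|\cE|$, the two supports cover at most $T$ channels. By (F1), $E=E^\circ$, so Bob takes $\cE=\cS$.
\end{itemize}

Bob now knows $|\cE|\ge|\cS|$ corrupted channels, so by Lemma \ref{lem:gb} he decodes every $P_i$. The coefficients $V_{i,l}$ give him rows $1,\dots,M'$ of $E^\circ$. For $k\notin\cE$ we have $X^\circ_k=X_k-E^\circ_k$. He therefore knows at least $K-T$ coordinates of each of these rows of $X^\circ$, and these determine the rows. He computes the pads $S_{i,l}$ and obtains $W$ from (\ref{payload}).

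\emph{Proof of Security:} Condition on any values of $W$, $Z_E$ and $X_{\cT}$. The pair $(Z_E,X_\cT)$ is independent of $W$ and fixes $E$. By (F2), it also fixes $E^\circ,\cS,\gamma,\theta,\eta$ and the symbols $V_{i,l}$. By (\ref{bij}), the vectors $\key(X^0),\dots,\key(X^{M'})$ remain independent and uniform. The invertible change of variables
\[
\key(u)=\key(X^0)+\sum_{j=1}^{M'}\gamma^j\key(X^j),\qquad
\key\big((X^\circ)^j\big)=\key(X^j)+\key\big((E-E^\circ)^j\big),\quad j\in[M'],
\]
shows that $\key(u)$ and the pads $S_{i,l}$ are independent and uniform too.

The coordinates $u_{\cT}$ and the difference $v-u$ are fixed by the conditioning. By (\ref{bij}), the header and the test word are then functions of $\key(u)$ that do not involve $W$. Condition on $\key(u)$ as well, which leaves the pads uniform. There are two cases for the payload.
\begin{itemize}
\item If $\tau=D$, every secret symbol in (\ref{payload}) has its own pad.
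\item If $\tau=T$, the $T$ lowest coefficients of each $P_i$ are independent and uniform. They map bijectively to the values $(P_i(\alpha_k))_{k\in\cT}$, so these values are uniform and independent across $i$.
\end{itemize}
In both cases the distribution of Eve's view does not depend on $W$, which proves (\ref{sec}).

\emph{Rate Calculation:} We have $M\kappa\le L/D+\kappa$ and $M'\kappa\le \tau L/D^2+2\kappa$. Hence
\begin{equation}
L_X=K(M'+1)\kappa\le\frac{K\tau}{D^2}L+3K\kappa,\qquad L_Y\le K(M+17)\kappa\le\frac KD L+18K\kappa .
\end{equation}
Since $K\tau/D^2+K/D=R^*_\Sigma$, this proves the upper bound in (\ref{finite}). Letting $L\to\infty$ gives the point $(K\tau/D^2,\,K/D)$, which is the only corner of (\ref{region}) when $K\le3T$.

When $K>3T$, the other corner is achieved by the standard one-round ramp scheme \cite{DDWY,FFGV}. Alice sends codewords of $\RS_D$ whose $T$ lowest coefficients are fresh uniform symbols and whose other $K-3T$ coefficients are secret symbols. Bob decodes by Lemma \ref{lem:gb} with $s=0$. Eve's values are uniform and independent of everything else she sees. Splitting the secret between the two schemes gives the segment between the corners, and dummy bits give the rest of the region. \qed

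\begin{remark}\label{rem:poly}
The same region is achievable in time polynomial in $K$ and $L$, using the pseudo-basis of \cite{KS}. Work over a field of size $2^{\lceil\log K\rceil}$, redefine $M$ and $M'$ accordingly, and let Bob send $M'+T$ rows. Alice picks a set $\cI$ of rows of $\tilde X$ whose cosets modulo $\cC$ form a basis for the span of the cosets of all rows. In place of the header and the test word, she repeats $\cI$ and these rows on every channel.

No nonzero codeword is supported in $\cT$, so the rows of $E$ satisfy the same linear relations as their cosets. Hence $|\cI|\le|\cE|\le T$, and Bob reads $\cE$ from the rows in $\cI$. For $M'$ rows $j\notin\cI$, Alice finds the coefficients for which $c^j=\tilde X^j-\sum_{i\in\cI}\beta_{ji}\tilde X^i$ lies in $\cC$. She takes the pads from $\key(c^j)$, and uses the $|\cI|$ coefficients $\beta_{ji}$ as the top coefficients in (\ref{payload}). Bob decodes by Lemma \ref{lem:gb} and computes $c^j=X^j-\sum_i\beta_{ji}X^i$.

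The set $\cI$ and the $\beta_{ji}$ are functions of $E$, and the pads are uniform given $X_\cT$ and the revealed rows. Security therefore follows as above. The additive term becomes $O(K^3\log K+K^2\log L)$.
\end{remark}

\subsection{Proof of Lemma \ref{lem:hash}}\label{sec:hash}

We choose $\gamma$, $\theta$ and $\eta$ in turn, each time taking the first valid element in a fixed order of $\F$.

First, consider $\gamma$. For an explanation $E'$ and $k\in\cE'$, the entry $e'_k$ is the value at $\gamma$ of a nonzero polynomial of degree at most $L$. By (F1), at most $2^KTL<2^\kappa$ values of $\gamma$ violate (a), so a valid $\gamma$ exists. If $K\ge3T$ there is nothing more to prove, so assume $K<3T$.

Second, we choose $\theta$ so that, for every explanation, the $16|\cE'|$ elements
\begin{equation}
\theta^k b_i e'_k,\qquad k\in\cE',\ i\in[16],\label{elts}
\end{equation}
are linearly independent over $\F_2$. A dependence makes $\theta$ a root of $\sum_{k\in\cE'}\beta_ke'_kz^k$, where the $\beta_k$ lie in the $\F_2$-span of $b_1,\dots,b_{16}$ and are not all zero. By (a), this polynomial is nonzero, and its degree is at most $K$. Each explanation gives fewer than $2^{16T}<2^{8K}$ such polynomials. So fewer than $2^{9K}K<2^\kappa$ values of $\theta$ are excluded.

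Third, draw $\eta$ uniformly from $\F$. The trace form is nondegenerate and the elements (\ref{elts}) are independent. So for each explanation, the hashes $h_k(e'_k)$, $k\in\cE'$, are independent uniform 16-bit strings. Suppose $w=|\cE'|\ge(T+1)/2$, so that $w>K/6$. The probability that more than $w/2$ of these hashes vanish is at most
\[
2^w\cdot2^{-16w/2}=2^{-7w}<2^{-K}.
\]
A union bound over the at most $2^K$ explanations shows that some $\eta$ satisfies (b). \qed

\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:con}

Fix any protocol that satisfies (\ref{corr}) and (\ref{sec}). In this section, $X$ and $Y$ are the messages of an \emph{undisturbed} run, in which Eve alters nothing. We keep the notation $D=K-2T$ and $\tau=\min\{T,D\}$. Both bounds follow from one lemma.

\begin{lemma}\label{lem:det}
Let $\cA,\cB,\cG$ be a partition of $[K]$ with $|\cA|=|\cB|=T$ and $|\cG|=D$. Then
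\begin{equation}
H\big(W\,\big|\,X_{\cA\cup\cG},\,Y_{\cG}\big)=0.\label{det}
\end{equation}
\end{lemma}

\begin{proof}
Take two undisturbed runs of positive probability, with values $(w,z_A,z_B,x,y)$ and $(w',z_A',z_B',x',y')$. Suppose that
\[
x_{\cA\cup\cG}=x'_{\cA\cup\cG}\qquad\text{and}\qquad y_{\cG}=y'_{\cG}.
\]
We must show that $w=w'$. Consider two attacks, in both of which Bob has randomness $z_B$ and sends $x$.
\begin{itemize}
\item Alice holds $(w,z_A)$ and Eve controls $\cA$. Eve leaves the first round alone, so Alice sends $y$. Eve then overwrites her channels with $y'_{\cA}$. Bob receives $(y'_{\cA},y_{\cB},y_{\cG})$.
\item Alice holds $(w',z'_A)$ and Eve controls $\cB$. In the first round Eve overwrites her channels with $x'_{\cB}$. Since $x$ and $x'$ agree outside $\cB$, Alice receives $x'$ and sends $y'$. Eve then overwrites her channels with $y_{\cB}$. Bob receives $(y'_{\cA},y_{\cB},y'_{\cG})$.
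\end{itemize}
Eve only writes fixed strings, so both strategies are legal. Both scenarios have positive probability, because $Z_B$ is independent of $(W,Z_A)$. Bob has the same randomness and receives the same strings in both. By (\ref{corr}), his output equals both $w$ and $w'$.
\end{proof}

\subsection{Proof of $R_2\ge K/(K-2T)$}

The secret is independent of $X$. By (\ref{det}), for every set $\cG$ of $D$ channels,
\begin{equation}
L=H(W\,|\,X)=I(W;Y_{\cG}\,|\,X)\le\sum_{k\in\cG}H(Y_k).
\end{equation}
Averaging over $\cG$ gives $L\le (D/K)\sum_kH(Y_k)\le (D/K)L_Y$. This recovers the bound of \cite{SNP}.

\subsection{Proof of $(K-2T)R_1+(K-3T)^+R_2\ge K$}

Take a partition as in Lemma \ref{lem:det}. Let $\cT$ consist of $\tau$ channels of $\cG$ and $T-\tau$ channels of $\cA$, and let Eve listen on $\cT$ without altering anything. Then
\begin{align}
L&\overset{(\ref{sec})}{=}H(W\,|\,X_{\cT},Y_{\cT})\\
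&\overset{(\ref{det})}{=}I\big(W;\,X_{(\cA\cup\cG)\setminus\cT},\,Y_{\cG\setminus\cT}\,\big|\,X_{\cT},Y_{\cT}\big)\\
&\ \le\sum_{k\in(\cA\cup\cG)\setminus\cT}H(X_k)+\sum_{k\in\cG\setminus\cT}H(Y_k).\label{cut}
\end{align}
The first sum has $D$ terms and the second has $D-\tau=(K-3T)^+$ terms. Inequality (\ref{cut}) holds under every relabeling of the channels. Averaging over all relabelings gives
\begin{equation}
L\le\frac{D}{K}L_X+\frac{D-\tau}{K}L_Y,\label{second}
\end{equation}
which is the claimed bound.

Finally, add $\tau R_2\ge\tau K/D$ to $DR_1+(D-\tau)R_2\ge K$ and divide by $D$. This yields $R_1+R_2\ge K/D+K\tau/D^2=R^*_\Sigma$ for every $L$, which proves (\ref{sum}) and the lower bound in (\ref{finite}). \qed

\begin{remark}
For $K=2T+1$ the argument reads as follows. One second-round message and $T+1$ first-round messages determine the secret. Eve can see all of these except a single first-round message. That message, on any channel, must therefore have entropy at least $L$. In \cite{ZS}, the same subtraction leaves $U-T$ of the $U$ responding users to carry the sum.
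\end{remark}

\begin{remark}
The proof bounds the entropies of the messages in an undisturbed run. It therefore also applies to the expected length of variable-length prefix-free messages, even if only undisturbed runs are charged. If Eve may learn $\epsilon L$ bits, the left side of (\ref{second}) becomes $(1-\epsilon)L$. Zero decoding error, on the other hand, is essential to Lemma \ref{lem:det}.
\end{remark}

\section{Discussion}

\subsection*{More Rounds}

Suppose both parties may send in each of $r$ rounds, and count all transmitted bits. The next theorem shows that the gap between $R^*_\Sigma$ and $K/(K-2T)$ is due entirely to the restriction to two rounds. Its lower bound is known \cite{SNP,SPP}, and its scheme is a simple use of Lemma \ref{lem:hash}(a). We include it for comparison and prove it in Section \ref{sec:three}.

\begin{theorem}\label{thm:three}
For $K>2T\ge2$ and every $r\ge3$, the infimum of the rates of $r$-round PSMT protocols is $K/(K-2T)$.
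\end{theorem}

The optimal rate is thus known for every number of rounds.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccc}
& one round & two rounds & three or more rounds\\\hline
$2T<K\le3T$ & infeasible & $2K/(K-2T)$ & $K/(K-2T)$\\
$K>3T$ & $K/(K-3T)$ & $K(K-T)/(K-2T)^2$ & $K/(K-2T)$
\end{tabular}
\end{center}

\subsection*{Short Secrets}

For $K=2T+1$, Theorem \ref{thm:main} gives $C^*(L)=\Theta(KL)$ for all $L\ge K$. It does not determine the order of $C^*(L)$ for much shorter secrets, and we do not know whether one bit requires $\Omega(K^2)$ bits of communication. We also do not know whether $O(K^2)$ is achievable in polynomial time, since our search for $\gamma,\theta,\eta$ examines up to $2^K$ explanations.

\subsection*{Listening versus Tampering}

The model of \cite{DDWY} also lets Eve read more channels than she can alter. Our scheme uses the inequality $M'\le M$, which lets the description of the errors fit into the room freed by the exposed channels. With a stronger listener, Bob may have to send more rows than Alice sends payload words, and this accounting can fail. We leave the rate region of that model open.

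\subsection{Proof of Theorem \ref{thm:three}}\label{sec:three}

\emph{Achievability.} Alice sends the columns of a matrix with independent rows $X^0,\dots,X^M\in\cC$. Row $X^0$ is uniform. For $i\in[M]$, row $X^i$ is uniform subject to $\key(X^i)=(W_{i,l})_l$. Bob receives $X+E$, picks $\gamma$ by Lemma \ref{lem:hash}, and repeats it on every channel. Alice then repeats $u=\sum_j\gamma^jX^j$ on every channel.

Bob compares $u$ with the same combination of his received rows. By Lemma \ref{lem:hash}(a), this gives him the support of $E$, and he interpolates each row from the other channels.

By (\ref{bij}), $X_{\cT}$ is uniform and independent of $(W,\key(X^0))$. By (F2), $\gamma$ is a function of $E$, which Eve knows. Given these, $u$ is determined by $\key(u)$, which is padded by $\key(X^0)$. So Eve learns nothing. The total cost is $KL/D+O(K^2\kappa)$ bits.

\emph{Converse.} Let $Q_k$ be everything sent on channel $k$ in an undisturbed run, and let $\cH$ be any set of $K-T$ channels. Suppose two runs agree on $Q_{\cH}$. Pair the Alice of the first run with the Bob of the second. On the channels outside $\cH$, let Eve deliver to each party what that party received in its own run. By induction over the rounds, each party behaves as in its own run, so Bob outputs the second secret while Alice holds the first. By correctness the two secrets are equal, so $Q_{\cH}$ determines $W$.

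Security for a set $\cT\subset\cH$ now gives $L\le\sum_{k\in\cH\setminus\cT}H(Q_k)$. This sum has $D$ terms. Averaging over relabelings shows that at least $KL/D$ bits are sent. \qed

\section{Conclusion}

We determined the optimal rate region of two-round perfectly secure message transmission for all numbers of channels and corruptions, and the minimum communication up to an additive $O(K^2+K\log L)$ bits. The converse and the scheme both come from one count, which has an analogue in secure aggregation: find the few messages that must determine the secret, and remove those that the adversary sees. The main remaining question is the cost of secrets much shorter than the number of channels.

\end{document}
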